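# A short proof that Lagrangian Grassmannians have full exceptional collections of vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonarev proved that the Kuznetsov–Polishchuk exceptional collection on the Lagrangian Grassmannian is full. We deduce fullness from Pieri's rule and two classical exact sequences, with no staircase complexes and no cohomology computations. We also prove exceptionality directly, so the whole theorem is obtained from textbook facts.

## 1. Introduction

Let $V$ be a symplectic vector space of dimension $2n$ over an algebraically closed field $\Bbbk$ of characteristic zero. On $X=\mathrm{LGr}(n,V)$ there is a tautological sequence
$$0\to U\to V\otimes\mathcal O\to Q\to 0,\qquad Q\cong U^*,\qquad \mathcal O(1)=\det Q .$$

Let $Y_{a,b}$ be the set of Young diagrams with at most $a$ rows and at most $b$ columns. For a diagram $\lambda$, write $|\lambda|$ for its size, $\lambda^T$ for its transpose and $\Sigma^\lambda$ for its Schur functor. A single row gives a symmetric power.

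The symbol $\langle\cdots\rangle$ denotes the smallest strictly full triangulated subcategory of $D^b(X)$ that contains the listed objects and is closed under direct summands. Put
$$\mathcal A_{a,b}=\langle\,\Sigma^\lambda Q:\lambda\in Y_{a,b}\,\rangle .$$

**Theorem.** *For $0\le a\le n$, the category $\mathcal A_{a,n-a}$ is generated by an exceptional collection of $\mathrm{Sp}(V)$-equivariant vector bundles indexed by $Y_{a,n-a}$. There is a semiorthogonal decomposition*
$$D^b(X)=\langle\,\mathcal A_{0,n},\ \mathcal A_{1,n-1}(1),\ \dots,\ \mathcal A_{n,0}(n)\,\rangle .$$
*Hence $D^b(X)$ has a full exceptional collection of $2^n$ equivariant vector bundles.*

The $a$-th block of the Kuznetsov–Polishchuk collection generates $\mathcal A_{a,n-a}(a)$ by construction [KP, §1.3]. So the theorem includes the fullness of that collection.

### Previous results

Full exceptional collections of vector bundles on $X$ were found by Samokhin [S] for $n=3$ and by Polishchuk and Samokhin [PS] for $n=4$. Kuznetsov and Polishchuk [KP] constructed their collection for all $n$ and conjectured that it is full.

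Fonarev [F1] proved this conjecture, and with it the theorem above. He gives two geometric descriptions of the exceptional bundles. He combines them with a detailed Borel–Bott–Weil computation to build the *Lagrangian staircase complexes*. These show that the span of the collection is stable under twisting by $\mathcal O(1)$, and Orlov's theorem on generators finishes the proof.

Guseva and Novikov [GN] extended the result to all symplectic isotropic Grassmannians, and they note that their method gives a second proof for $X$. That method uses generalized staircase complexes and the same twisting criterion. Both proofs take exceptionality from [KP].

Samokhin and van der Kallen [SvdK] constructed full exceptional collections on every $G/P$, using highest weight structures on representations of a Borel subgroup. Their theorem produces complexes and does not assert that they are vector bundles.

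### What is new

The new ingredient is the inclusion
$$\mathcal A_{a,b}\otimes\Lambda^jQ\subset\langle\mathcal A_{a,b+1},\ \mathcal A_{a+1,b}(1)\rangle\qquad(a+b=n-1,\ \ 0\le j\le n),$$
which we prove by deleting the first column of a Young diagram. Fullness then follows by restriction to $\mathrm{LGr}(n-1,2n-2)$. This argument occupies Section 2. It uses neither the Borel–Bott–Weil theorem nor any description of the exceptional bundles.

**A reader who takes [KP] as known, as the earlier proofs do, needs only Section 2.** Section 3 removes the dependence on [KP] as well. It proves exceptionality without the equivariant derived category or the theory of exceptional blocks.

Several ideas come from earlier work, although all the lemmas are proved here.

- Restriction along Koszul complexes is a standard method; see [Ku]. It was applied to small Lagrangian Grassmannians in [PS], where the required tensor products were treated one at a time using Schur complexes and direct summands.
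- Lemma 1 is a form of Kapranov's duality [Ka], which is also used in [F1].
- The formula for the bundles in Section 3 is Fonarev's first description [F1]. The weight computations in that section have counterparts in [Ka], [KP] and [F1]. See also [F2] on dual collections.

Throughout, direct and inverse images are derived.

## 2. Fullness

We use two classical facts about Schur functors of vector bundles [W, Chapter 2].

**Pieri's rule.** We have $\Sigma^\lambda E\otimes\Lambda^jE\cong\bigoplus_\nu\Sigma^\nu E$. Here $\nu$ runs over the diagrams with at most $\operatorname{rk}E$ rows that are obtained from $\lambda$ by adding $j$ boxes, no two in the same row.

**The Schur complex.** If $|\lambda|=d$, there is an exact sequence
$$0\to K_d\to\dots\to K_0\to\Sigma^\lambda Q\to0,\qquad K_i=\bigoplus_{\mu\subseteq\lambda,\ |\mu|=i}\Sigma^{\lambda/\mu}V\otimes\Sigma^{\mu^T}U .$$
It comes from decomposing the $d$-th tensor power of the resolution $U\to V\otimes\mathcal O$ of $Q$ under the symmetric group. The factors $\Sigma^{\lambda/\mu}V$ are just vector spaces, and $K_d=\Sigma^{\lambda^T}U$.

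Filter $\mathcal A_{a,b}$ by the subcategories
$$\mathcal A^d_{a,b}=\langle\,\Sigma^\lambda Q:\lambda\in Y_{a,b},\ |\lambda|\le d\,\rangle,\qquad \mathcal A^{-1}_{a,b}=0 .$$
Each of them has a second set of generators.

**Lemma 1.**

(i) *$\mathcal A^d_{a,b}=\langle\,\Sigma^\mu U:\mu\in Y_{b,a},\ |\mu|\le d\,\rangle$.*

(ii) *If $\lambda\in Y_{a,b}$ and $|\lambda|=d$, there is a morphism $\Sigma^\lambda Q\to\Sigma^{\lambda^T}U[d]$ whose cone lies in $\mathcal A^{d-1}_{a,b}$.*

*Proof.* Use induction on $d$, starting from the trivial case $d=-1$. By (i) for $d-1$, the terms $K_0,\dots,K_{d-1}$ of the Schur complex lie in $\mathcal A^{d-1}_{a,b}$. So the projection $\Sigma^\lambda Q\cong K_\bullet\to K_d[d]$ proves (ii). Statement (i) for $d$ follows from (ii) and from (i) for $d-1$. ∎

**Lemma 2.** *Let $E$ be a vector bundle of rank $n$, let $\lambda\in Y_{r,c}$, and let $0\le j\le r$. For every summand $\Sigma^\nu E$ in the Pieri decomposition of $\Sigma^\lambda E\otimes\Lambda^jE$, either*

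- *$\nu\in Y_{r,c+1}$, or*
- *$\Sigma^\nu E$ is a direct summand of $\Sigma^\mu E\otimes\Lambda^lE$ for some $\mu\subsetneq\lambda$ and $0\le l\le n$.*

*Proof.* We have $\nu_i\le\lambda_i+1$ for all $i$. Let $l\le n$ be the number of rows of $\nu$. If $l\le r$, then $\nu\in Y_{r,c+1}$.

If $l>r$, let $\mu$ be $\nu$ with its first column deleted. Then $\mu\subseteq\lambda$, and $|\mu|=|\lambda|+j-l<|\lambda|$. By Pieri's rule, $\Sigma^\nu E$ is a summand of $\Sigma^\mu E\otimes\Lambda^lE$. ∎

**Proposition 3.** *Let $a,b\ge0$ and $a+b=n-1$. For all $0\le j\le n$,*
$$\mathcal A_{a,b}\otimes\Lambda^jQ\ \subset\ \mathcal T:=\langle\mathcal A_{a,b+1},\ \mathcal A_{a+1,b}(1)\rangle .$$

*Proof.* We show by induction on $d$ that $\mathcal A^d_{a,b}\otimes\Lambda^jQ\subset\mathcal T$ for all $j$ simultaneously. The case $d=-1$ is trivial. For a given $j$, it suffices to check the inclusion on either of the two sets of generators of $\mathcal A^d_{a,b}$.

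*Case $j\le a$.* Take a generator $\Sigma^\lambda Q$ with $\lambda\in Y_{a,b}$ and $|\lambda|\le d$. Apply Lemma 2 with $E=Q$ and $(r,c)=(a,b)$. There are two possibilities for a summand $\Sigma^\nu Q$ of $\Sigma^\lambda Q\otimes\Lambda^jQ$.

- It has $\nu\in Y_{a,b+1}$. Then it lies in $\mathcal A_{a,b+1}$.
- It is a summand of $\Sigma^\mu Q\otimes\Lambda^lQ$ with $\Sigma^\mu Q\in\mathcal A^{d-1}_{a,b}$. Then it lies in $\mathcal T$ by induction.

*Case $j>a$.* Now $n-j\le b$. Take a generator $\Sigma^\lambda U$ with $\lambda\in Y_{b,a}$ and $|\lambda|\le d$. Since $Q\cong U^*$,
$$\Sigma^\lambda U\otimes\Lambda^jQ\cong(\Sigma^\lambda U\otimes\Lambda^{n-j}U)(1).$$
Apply Lemma 2 with $E=U$ and $(r,c)=(b,a)$. By Lemma 1(i), there are again two possibilities for a summand $(\Sigma^\nu U)(1)$.

- It has $\nu\in Y_{b,a+1}$. Then it lies in $\mathcal A_{a+1,b}(1)$.
- It is a summand of $(\Sigma^\mu U\otimes\Lambda^lU)(1)\cong\Sigma^\mu U\otimes\Lambda^{n-l}Q$ with $\Sigma^\mu U\in\mathcal A^{d-1}_{a,b}$. Then it lies in $\mathcal T$ by induction. ∎

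**Proposition 4.** *If $F\in D^b(X)$ and $\operatorname{Ext}^\bullet(\mathcal A_{a,n-a}(a),F)=0$ for all $0\le a\le n$, then $F=0$.*

*Proof.* Use induction on $n$. For $n=0$, the variety $X$ is a point and $\mathcal A_{0,0}=\langle\mathcal O\rangle$, so the claim holds.

Let $n\ge1$ and $0\ne v\in V$. Write $v^\perp=\Bbbk v\oplus V'$, so that $V'$ is symplectic of dimension $2n-2$. The vector $v$ gives a section of $Q$. Its zero scheme $i\colon X_v\hookrightarrow X$ parametrizes the Lagrangians containing $v$. These are the subspaces $\Bbbk v\oplus L'$ with $L'\subset V'$ Lagrangian, and the same holds in families. Thus
$$X_v\cong\mathrm{LGr}(n-1,V'),\qquad i^*Q\cong\mathcal O\oplus Q',\qquad i^*\mathcal O(1)\cong\mathcal O(1),$$
where $Q'$ is the tautological quotient bundle on $X_v$. The codimension of $X_v$ is $\binom{n+1}2-\binom n2=n$. So the section is regular, and its Koszul complex is exact:
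$$0\to\Lambda^nU\to\dots\to U\to\mathcal O\to i_*\mathcal O_{X_v}\to0 .$$

Let $0\le a\le n-1$ and $\lambda\in Y_{a,n-1-a}$, and put $G=(\Sigma^\lambda Q)(a)$. By Proposition 3, every $G\otimes\Lambda^jQ$ lies in $\langle\mathcal A_{a,n-a}(a),\ \mathcal A_{a+1,n-a-1}(a+1)\rangle$. Hence
$$\operatorname{Ext}^\bullet(G,F\otimes\Lambda^jU)=\operatorname{Ext}^\bullet(G\otimes\Lambda^jQ,F)=0\quad\text{for all }j.$$
The Koszul complex now gives
$$\operatorname{Ext}^\bullet(i^*G,i^*F)=\operatorname{Ext}^\bullet(G,F\otimes^{\mathbf L} i_*\mathcal O_{X_v})=0 .$$
The bundle $(\Sigma^\lambda Q')(a)$ is a direct summand of $i^*G$. So $i^*F$ satisfies the hypothesis of the proposition on $X_v$, and $i^*F=0$ by induction.

The subvarieties $X_v$ cover $X$. If $F$ were nonzero, its top nonzero cohomology sheaf would therefore have zero fibre at every closed point. This contradicts Nakayama's lemma. ∎

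By Bondal's theorem [B, Theorem 3.2], the triangulated subcategory generated by an exceptional collection in $D^b(X)$ is admissible. In particular, it is closed under direct summands, and it equals $D^b(X)$ if its right orthogonal is zero. **Proposition 4 therefore proves that the Kuznetsov–Polishchuk collection is full.**

## 3. Exceptionality

We now prove the rest of the theorem without using [KP].

### Setup and standard facts

Fix $a,b\ge0$ with $a+b=n$. Let $I$ be the Grassmannian of $b$-dimensional isotropic subspaces of $V$, with tautological subbundle $W$. The bundle $S=W^\perp/W$ is symplectic of rank $2a$. For a diagram $\lambda$ with at most $a$ rows, let $S^{\langle\lambda\rangle}$ be the bundle associated with $S$ and the irreducible $\mathrm{Sp}_{2a}$-module of highest weight $\lambda$.

Let $Z\subset I\times X$ be the variety of flags $W\subset U$, with projections
$$X\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }I ,$$
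and put $N=U/W$ on $Z$. Then $p$ is the Grassmann bundle $\mathrm{Gr}(b,U)$, with tautological quotient $N$. The map $q$ is the Lagrangian Grassmann bundle of $S$, with tautological subbundle $N$.

As usual, $\Sigma^\nu$ is defined for any nonincreasing sequence of integers $\nu$ whose length is the rank of the bundle. We use the following cases of the Borel–Bott–Weil theorem [W, Chapter 4].

**(B1)** Let $\nu\in\mathbb Z^a$ be nonincreasing with all $\nu_i\ge-b$. Then $p_*\Sigma^\nu N=\Sigma^\nu U$ if all $\nu_i\ge0$, and $p_*\Sigma^\nu N=0$ otherwise.

**(B2)** Let $\alpha\in\mathbb Z^b$ be nonincreasing, and put
$$x=(\alpha_1,\dots,\alpha_b,\lambda_1,\dots,\lambda_a)+(n,n-1,\dots,1).$$
Then $H^\bullet(I,\Sigma^\alpha W^*\otimes S^{\langle\lambda\rangle})=0$ unless the numbers $|x_i|$ are nonzero and distinct. If they are $1,\dots,n$ in some order, the total cohomology is the trivial one-dimensional representation. The same holds for the isotropic Grassmann bundle of a symplectic vector bundle: in these two cases the direct image is zero or a shift of $\mathcal O$, respectively.

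We also use the standard filtration of a Schur functor of an extension [W, Chapter 2].

**(F)** On $Z$, the bundle $\Sigma^\mu U$ has a filtration with quotients $\Sigma^\beta W\otimes\Sigma^\nu N$, where $\beta,\nu\subseteq\mu$ and $|\beta|+|\nu|=|\mu|$. The pair $(\beta,\nu)=(\mu,\varnothing)$ occurs once.

### The bundles

For $\lambda\in Y_{a,b}$ define
$$E^\lambda=\bigl(p_*q^*S^{\langle\lambda\rangle}\bigr)^* .$$

**Lemma 5.** *The object $E^\lambda$ is an equivariant vector bundle. There is a surjection $E^\lambda\to\Sigma^\lambda Q$ whose kernel lies in $\mathcal A^{|\lambda|-1}_{a,b}$.*

*Proof.* The subbundle $N$ reduces the structure group of $q^*S$ to the stabilizer $P\subset\mathrm{Sp}_{2a}$ of a Lagrangian subspace. Take this subspace to have weights $\varepsilon_1,\dots,\varepsilon_a$. The Levi factor of $P$ is $\mathrm{GL}_a$.

Let $M$ be the irreducible $\mathrm{Sp}_{2a}$-module of highest weight $\lambda$. Grade $M$ by the sum of the coordinates of a weight. The group $\mathrm{GL}_a$ preserves this grading, and the nilradical of $\operatorname{Lie}P$ raises it. Since $M$ is generated from its highest weight vector by lowering operators, its top graded piece is the irreducible $\mathrm{GL}_a$-module of highest weight $\lambda$.

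Thus $q^*S^{\langle\lambda\rangle}$ has a filtration that starts with the subbundle $\Sigma^\lambda N$ and whose other quotients are bundles $\Sigma^\nu N$ with $\sum\nu_i<|\lambda|$. Each such $\nu$ is a weight of $M$. It lies in the convex hull of the signed permutations of $\lambda$, so $-b\le\nu_i\le b$.

By (B1), $p_*q^*S^{\langle\lambda\rangle}$ is a vector bundle with a filtration that starts with $\Sigma^\lambda U$. Its other quotients are bundles $\Sigma^\nu U$ with $\nu\in Y_{a,b}$ and $|\nu|<|\lambda|$. It is equivariant by construction. Now dualize. ∎

**Lemma 6.** *Let $\lambda\in Y_{a,b}$ and $\mu\in Y_{b,a}$ with $|\mu|\le|\lambda|$. Then $\operatorname{Ext}^\bullet(E^\lambda,\Sigma^\mu U)$ is one-dimensional if $\mu=\lambda^T$, and is zero otherwise.*

*Proof.* By the projection formula, this space is $H^\bullet(Z,q^*S^{\langle\lambda\rangle}\otimes\Sigma^\mu U)$. The quotients of the filtration (F) contribute the spaces
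$$H^\bullet\bigl(I,\ \Sigma^\beta W\otimes S^{\langle\lambda\rangle}\otimes q_*\Sigma^\nu N\bigr),\qquad\beta,\nu\subseteq\mu. \tag{1}$$

First consider $q_*\Sigma^\nu N$. We may assume that $\nu$ has at most $a$ rows. The sequence in the relative form of (B2) is $(a-\nu_a,\dots,1-\nu_1)$. Its $a$ entries have absolute value at most $a$, because $0\le\nu_i\le a$. So $q_*\Sigma^\nu N$ is zero or a shift of $\mathcal O$. For $\nu=\varnothing$ it is $\mathcal O$.

Next consider $\Sigma^\beta W\otimes S^{\langle\lambda\rangle}$. Its sequence $x$ in (B2) consists of the numbers
$$a+j-\beta_j\quad(1\le j\le b)\qquad\text{and}\qquad a+1-i+\lambda_i\quad(1\le i\le a),$$
all of which lie in $\{1,\dots,n\}$. Number the $n$ steps of the boundary path of $\lambda$ in the $a\times b$ rectangle from bottom left to top right. The vertical steps get the numbers $a+1-i+\lambda_i$, and the horizontal steps get the numbers $a+j-\lambda^T_j$. Both $a+j-\beta_j$ and $a+j-\lambda^T_j$ increase strictly with $j$. So the entries of $x$ are distinct exactly when $\beta=\lambda^T$. The cohomology is one-dimensional in that case and zero otherwise.

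Hence (1) vanishes unless $\beta=\lambda^T$. Since $\beta\subseteq\mu$ and $|\mu|\le|\lambda|$, this forces $\mu=\lambda^T$ and $\nu=\varnothing$. That quotient occurs once and contributes a one-dimensional space. ∎

In the last lemma, $a$ is allowed to vary.

**Lemma 7.** *If $0\le a<c\le n$, then $\operatorname{Ext}^\bullet(\mathcal A_{c,n-c}(c),\ \mathcal A_{a,n-a}(a))=0$.*

*Proof.* Let $\lambda\in Y_{c,n-c}$ and $\mu\in Y_{a,n-a}$, and put $m=n-a\ge1$. We must show that $\Sigma^\mu Q\otimes(\Sigma^\lambda Q^*)(a-c)$ has no cohomology.

Regard the two factors as representations of the structure group $\mathrm{GL}_n$ of $Q$. Each weight $\tau$ of the second factor satisfies
$$-m=-(n-c)+(a-c)\le\tau_i\le a-c\le-1 .$$
Every highest weight in a tensor product of irreducible representations is the highest weight of the first factor plus a weight of the second. So every irreducible summand has the form $\Sigma^{\mu+\tau}Q$.

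Apply (B2) to this summand on the Lagrangian Grassmannian $X$. For each of the $m$ indices $i>a$ we have $\mu_i=0$ and $1\le n+1-i\le m$. Hence $|x_i|=|\tau_i+n+1-i|\le m-1$. These $m$ absolute values cannot all be nonzero and distinct, so the cohomology vanishes. ∎

### Proof of the theorem

Fix $a+b=n$, and let $\lambda,\kappa\in Y_{a,b}$ with $|\kappa|\le|\lambda|$. By Lemmas 1(i) and 6, the functor $\operatorname{Ext}^\bullet(E^\lambda,-)$ vanishes on $\mathcal A^{|\lambda|-1}_{a,b}$. Lemmas 5 and 1(ii) then give
$$\operatorname{Ext}^\bullet(E^\lambda,E^\kappa)\cong\operatorname{Ext}^\bullet(E^\lambda,\Sigma^\kappa Q)\cong\operatorname{Ext}^\bullet\bigl(E^\lambda,\Sigma^{\kappa^T}U[\,|\kappa|\,]\bigr).$$
By Lemma 6, this space is zero if $\kappa\ne\lambda$. If $\kappa=\lambda$, it is one-dimensional and so is spanned by the identity.

Thus the equivariant bundles $E^\lambda$, $\lambda\in Y_{a,b}$, form an exceptional collection in any order in which $|\lambda|$ is nondecreasing. By Lemma 5 and induction on $|\lambda|$, they generate $\mathcal A_{a,b}$.

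Twist the collection for $(a,n-a)$ by $\mathcal O(a)$, and concatenate these collections for $a=0,\dots,n$. The result has $\sum_a\binom na=2^n$ members. It is exceptional by Lemma 7, and it is full by Proposition 4 and Bondal's theorem. ∎
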